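\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{tikz}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\sw}{\mathfrak{sw}^{norm}}

\title[Dominance of natural line bundles]{Brill--Noether problem on normal surface singularities and dominance of natural line bundles}
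\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest value of $h^1$ among line bundles with a given Chern class on a resolution of a normal surface singularity with rational homology sphere link. We prove that the natural line bundles realize this value for all Chern classes, on all effective cycles and after all blow ups of double points, if and only if the singularity is a splice quotient and its graph satisfies a one-sided monomial condition along its chains. For such graphs the maximum over all line bundles and all analytic types is the virtual cohomology number. A relative version applies to every splice quotient. It contains the two dominance theorems of L\'aszl\'o and Nagy, and removes the base point and genericity assumptions from their theorem on splice quotients. We also show that, without the condition on the graph, the maximum over line bundles without fixed components need not be topological, even among splice quotients.
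\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\tX\to X$ be a good resolution of a normal surface singularity whose link is a rational homology sphere, and let $\cT$ be its dual graph. The line bundles with first Chern class $-l'$ form an affine space $\pic^{-l'}(\tX)$. Nagy and N\'emethi \cite{NN} computed the minimum of $h^1$ on this space from $\cT$. The Brill--Noether problem, posed by L\'aszl\'o and Nagy \cite{LN}, asks for the maximum $M(l')$ and for its dependence on the analytic type. A closely related invariant is the maximum $M_f(l')$ taken over the line bundles without fixed components.

The space $\pic^{-l'}(\tX)$ has a distinguished point, the natural line bundle $\cO_{\tX}(-l')$. On a splice quotient singularity its $h^1$ is topological by a theorem of N\'emethi \cite{NCL}, and equals the \emph{virtual cohomology number} $h^1_{virt}(l')$ recalled in (\ref{eq:virt}). Hence the problem is solved whenever the natural line bundle is \emph{dominant}, that is, has the largest $h^1$.

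Two results of this kind are proved in \cite{LN}. Theorem (A) there states that natural line bundles are dominant on weighted homogeneous singularities; its proof uses the $\C^*$-action. Theorem (B) there concerns splice quotients and classes $l'=aE_v^*$, where $\cO_{\tX}(-E_v^*)$ has no fixed components. It determines $M_f(l')$ for $a=1$. For $a>1$ it requires $\cO_{\tX}(-E_v^*)$ to be base point free on $E_v$, and covers only divisors made of disjoint transversal cuts which avoid finitely many critical points. The same paper gives a splice quotient on which dominance fails.

Other upper bounds come from computation sequences \cite[\S6]{Nlat}. For the geometric genus they are sharp in several cases, including splice quotients with almost rational graphs \cite{NS}, but not in general \cite{NO}. Moreover, a splice quotient need not have the largest geometric genus on its graph, see \cite{LMN} and \cite[\S2]{NS}.

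\subsection{} In this article we identify the exact obstruction to dominance.

The graph of a splice quotient satisfies the monomial condition for every branch of every node. The same condition makes sense at a vertex of valency two, and we call such a vertex \emph{wild} if it fails for both branches. A \emph{subdivision} of $\tX$ is a resolution obtained by repeatedly blowing up double points of the exceptional curve. A connected subgraph is \emph{tame} if it contains no wild vertex, on any subdivision. This is decided from $\cT$ by a finite computation (Lemma \ref{lem:finite}).

\begin{theorem*}[A]
Let $\tX$ be a good resolution of a normal surface singularity with rational homology sphere link. The following are equivalent.
\begin{enumerate}
\item[(a)] On every subdivision of $\tX$ one has
\begin{equation}\label{eq:dom}
h^1(Z,\cL)\leq h^1(\cO_Z(-l'))
\end{equation}
for all $l'\in L'$, all $\cL\in\pic^{-l'}$ and all effective cycles $Z$.
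\item[(b)] $\tX$ is a splice quotient and $\cT$ is tame.
\end{enumerate}
In this case $M(l')=h^1_{virt}(l')$ for every $l'\in L'$. Moreover, $h^1(\tX',\cL)\leq h^1_{virt}(l')$ for every resolution $\tX'$ with graph $\cT$, of any analytic type, and every $\cL\in\pic^{-l'}(\tX')$.
\end{theorem*}

Star-shaped graphs are tame, so this contains \cite[Theorem (A)]{LN}. All almost rational graphs are tame, but there are other tame graphs as well (section \ref{ss:tameex}). For a tame graph satisfying the monomial conditions, the theorem solves the Brill--Noether problem for all Chern classes, with the maximum taken over all analytic types. For example, $l'=0$ shows that the largest geometric genus on such a graph is the canonical normalized Seiberg--Witten invariant.

On an arbitrary splice quotient only the relevant part of the graph has to be tame.

\begin{theorem*}[B]
Let $\tX$ be a splice quotient and let $J$ be a connected subgraph of $\cT$. The following are equivalent.
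\begin{enumerate}
\item[(a)] On every subdivision, (\ref{eq:dom}) holds for all $l'\in L'$, all effective cycles $Z$, and all $\cL\in\pic^{-l'}$ which are isomorphic to $\cO(-l')$ near $\bigcup_{w\notin J}E_w$.
\item[(b)] $J$ is tame.
\end{enumerate}
In this case $M_f(l')\leq h^1_{virt}(l')$ for every $l'=\sum_{v\in J}a_vE_v^*$ with all $a_v\geq0$, and equality holds if $\cO_{\tX}(-l')$ has no fixed components. In particular, on any splice quotient, if $\cO_{\tX}(-E_v^*)$ has no fixed components then
$$M_f(aE_v^*)=h^1_{virt}(aE_v^*)\qquad\text{for all } a\geq 1.$$
\end{theorem*}

The last sentence is \cite[Theorem (B)]{LN} without the assumptions on base points, transversality and critical points. One might hope that it extends to every Chern class supported on ends and nodes, or at least that $M_f(l')$ is always topological for splice quotients. Both statements are false.

\begin{theorem*}[C]
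(a) There is a splice quotient with two nodes $n_1,n_2$ such that for $l'=E^*_{n_1}+E^*_{n_2}$ one has $h^1(\cO_{\tX}(-l'))=0<M_f(l')$.

(b) There are two splice quotients with the same graph and with integral homology sphere link, and a vertex $v$, for which the values of $M_f(E_v^*)$ are different.
\end{theorem*}

Two questions are not settled here. The implications (a)$\Rightarrow$(b) use cycles $Z$ which are not large, and we do not characterize the resolutions for which (\ref{eq:dom}) holds merely for $Z\gg0$. Also, Theorem (C)(b) concerns $M_f$, and we do not decide whether $M(l')$ is topological on all splice quotients.

\subsection{} The article is organized as follows. Section \ref{s:prel} collects the known results which we use. In section \ref{s:tame} we study tame graphs and construct sections of natural line bundles which do not vanish at some double point. Section \ref{s:ext} contains an extension lemma, which handles the branches outside $J$. Dominance is proved in section \ref{s:dom}. The converse statements are proved in section \ref{s:nec}, which completes the proofs of Theorems (A) and (B). Section \ref{s:ex} proves Theorem (C).

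\section{Preliminaries}\label{s:prel}

\subsection{Cycles and line bundles}\label{ss:not}
We regard $\tX$ as a germ along the exceptional curve $E=\bigcup_{v\in\cV}E_v$, which is a tree of rational curves. We assume $|\cV|\geq2$, since otherwise a line bundle is determined by its Chern class. The edges of $\cT$ correspond to the \emph{double points} of $E$. A vertex is an \emph{end} if its valency $\delta_v$ is one, and a \emph{node} if $\delta_v\geq3$. A \emph{branch} of $v$ is a connected component of $\cT\setminus v$, and its \emph{root} is its vertex adjacent to $v$. A \emph{cut} of $E_v$ is a smooth curve germ transversal to $E_v$ at a smooth point of $E$. We identify sets of vertices with full subgraphs. For $I\subset\cV$ we set $E_I=\bigcup_{v\in I}E_v$ and write $\tX_I$ for the germ of $\tX$ along $E_I$.

Let $L=\bigoplus_v\Z E_v$, and let $L'\supset L$ be the dual lattice, with basis given by $(E_v^*,E_w)=-\delta_{vw}$. The $E_v$-coefficient of a cycle $x$ is denoted by $x(v)$, and $|x|=\{v:x(v)\neq0\}$. We also write
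$$x=\sum_{v\in\cV}a_v(x)E_v^*,\qquad |x|^*=\{v: a_v(x)\neq0\},\qquad x[I]=\sum_{v\in I}a_v(x)E_v^*.$$
The Lipman cone $\cS'\subset L'$ is defined by $a_v(x)\geq0$ for all $v$. All coefficients of its nonzero elements are positive. The anticanonical cycle is $Z_K=E+\sum_v(\delta_v-2)E_v^*$, and $\chi(x)=-(x,x-Z_K)/2$.

The homomorphism $l\mapsto\cO_{\tX}(l)$ extends uniquely from $L$ to a homomorphism $L'\to\pic(\tX)$ splitting $c_1$. Its values are the \emph{natural line bundles}. The degree of $\cO_{\tX}(-l')$ on $E_v$ is $a_v(l')$.

We use the following standard facts, see \cite{NN}. For $Z\gg0$ one has $\pic(\tX)=\pic(Z)$ and $h^1(\tX,\cL)=h^1(Z,\cL)$. By Riemann--Roch, (\ref{eq:dom}) is equivalent to the same inequality for $h^0$. If $Z\geq E_v$, there is an exact sequence
\begin{equation}\label{eq:seq}
0\to H^0(Z-E_v,\cL(-E_v))\to H^0(Z,\cL)\to H^0(E_v,\cL),
\end{equation}
and $E_v$ is a \emph{fixed component} of $\cL|_Z$ if the last map is zero.

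\subsection{Subdivisions}
A \emph{subdivision} is a finite, possibly empty, sequence $\sigma$ of blow ups at double points. It inserts vertices of valency two into the edges of $\cT$. We identify cycles and line bundles with their pullbacks. This preserves the cycles $E_v^*$ and the natural line bundles. Since $R\sigma_*\cO=\cO$, we have
\begin{equation}\label{eq:pull}
H^0(\sigma^*Z,\sigma^*\cL)=H^0(Z,\cL).
\end{equation}
If $J\subset\cT$ is connected, then on a subdivision $J$ denotes the subtree spanned by the original vertices of $J$. Thus $E_{\cV\setminus J}$ is replaced by its preimage.

\subsection{Splice quotient singularities}\label{ss:spq}
As in \cite{LN}, we say that $\tX$ is a \emph{splice quotient} if it satisfies the end curve condition: for every end $e$ the bundle $\cO_{\tX}(-E_e^*)$ has a section $z_e$ whose divisor is a cut $H_e$. This property passes to subdivisions.

A cycle $x\in\cS'$ is \emph{monomial} if $|x|^*$ consists of ends. If in addition $x-l'\in L_{\geq0}$, then $\prod_ez_e^{a_e(x)}$ defines a \emph{monomial section} of $\cO_{\tX}(-l')$, with divisor $(x-l')+\sum_ea_e(x)H_e$.

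\begin{definition}\label{def:mon}
Let $\delta_v\geq2$. A branch $B$ of $v$ is \emph{monomial} if there is a cycle $Y\in L$ supported on $B$ such that $E_v^*+Y$ is a monomial cycle. The graph satisfies the \emph{monomial conditions} if all branches of all nodes are monomial.
\end{definition}

Explicitly, $Y$ has coefficient $1$ at the root, and $(Y,E_w)\leq0$ for $w\in B$, with equality unless $w$ is an end of $\cT$. Hence $Y(w)>0$ for all $w\in B$, and the condition depends only on the rooted decorated tree $B$. By pulling back or pushing forward $Y$, one sees that it is unchanged by subdivisions.

The graph of a splice quotient satisfies the monomial conditions, and the singularity is $\Q$-Gorenstein, so that $\Omega^2_{\tX}=\cO_{\tX}(-Z_K)$. Conversely, the splice diagram equations produce splice quotients on every graph satisfying the monomial conditions \cite{NW,NWE,Br}. All resolutions of rational singularities, and the minimal good resolutions of weighted homogeneous singularities, are splice quotients.

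\begin{theorem}[\cite{Ok,Br}, see {\cite[\S\S4.2--4.3]{NCL}}]\label{th:known}
Let $\tX$ be a splice quotient.

(1) For connected $I\subset\cV$ the germ $\tX_I$ is a splice quotient. Its end curves can be taken among the $H_e$ and the curves $E_w\cap\tX_I$, $w\notin I$. The restriction of $\cO_{\tX}(l')$ to $\tX_I$ is natural, so it depends only on $l'[I]$.

(2) For $l'\in L'$ and $l\in L_{\geq0}$, the space $H^0(\cO_{\tX}(-l'))/H^0(\cO_{\tX}(-l'-l))$ is spanned by monomial sections.
\end{theorem}

A monomial branch of $v$ gives a section of $\cO_{\tX}(-E_v^*)$ whose restriction to $E_v$ has a simple zero at the corresponding double point. If $v$ is a node, a general combination $z_v$ of the sections given by two branches is nonzero at the double points on $E_v$. The bundle has degree zero on the other components, so the divisor of $z_v$ is a cut. Following \cite{NCL}, we call $x\in\cS'$ \emph{extended monomial} if $|x|^*$ consists of ends and nodes. For such $x$ the section $z^x=\prod_vz_v^{a_v(x)}$ of $\cO_{\tX}(-x)$ is nonzero at every double point.

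Finally, write $\prod_v(1-\mathbf t^{E_v^*})^{\delta_v-2}=\sum_x z(x)\mathbf t^x$ for the topological Poincar\'e series. Let $h=[l']\in L'/L$, let $r_h$ be its representative with coefficients in $[0,1)$, and let $\sw_h(\cT)$ be the normalized Seiberg--Witten invariant, with the conventions of \cite{LN}. The virtual cohomology number of \cite{LN} is
\begin{equation}\label{eq:virt}
h^1_{virt}(l')=\chi(l')-\chi(r_h)+\sw_h(\cT)-\sum_{[x]=h,\ x\ngeq l'}z(x).
\end{equation}
By \cite[Corollary 4.1.3]{NCL}, on a splice quotient $h^1(\cO_{\tX}(-l'))=h^1_{virt}(l')$ for all $l'\in L'$.

\section{Monomial conditions at vertices of valency two}\label{s:tame}

\subsection{Tame subgraphs}

\begin{definition}
A vertex of valency two is \emph{wild} if neither of its branches is monomial. A connected subgraph $J\subset\cT$ is \emph{tame} if, on every subdivision, $J$ contains no wild vertex.
\end{definition}

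Valencies and branches are always taken in the whole graph. Connected subgraphs of a tame subgraph are tame, and $J=\{v\}$ is tame unless $v$ is wild.

Let $uw$ be an edge, and let $\cT_u\ni u$ and $\cT_w\ni w$ be the two trees obtained by deleting it. The vertices $\xi$ which subdivisions insert in this edge correspond to the pairs $(a,b)$ of coprime positive integers, via $a=(\sigma^*E_u)(\xi)$ and $b=(\sigma^*E_w)(\xi)$.

\begin{lemma}\label{lem:finite}
The branch of $\xi$ containing $w$ is monomial if and only if there is a cycle $Y\in L$ supported on $\cT_w$ such that $x=aE_u^*+bE_w^*+Y$ is monomial and $|x|^*\subset\cT_w$. This holds for all but finitely many $(a,b)$.
\end{lemma}

\begin{proof}
We have $\sigma_*E_\xi^*=aE_u^*+bE_w^*$, which gives the `only if' part. Conversely, given $Y$, put $Y'=\sigma^*x-E_\xi^*$. This cycle is integral, because $\sigma_*Y'=Y$ and the curves contracted by $\sigma$ span a unimodular lattice. It vanishes on $\cT_u$, and it is orthogonal to $E_u$ and to the curves strictly between $u$ and $\xi$. Hence it vanishes on the whole path from $u$ to $\xi$, so it is supported on the required branch.

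Let $G$ be the group generated by the $E_t^*$, $t\in\cT_w\cup\{u\}$, modulo the cycles $E_t$, $t\in\cT_w$. It has rank one, and the $E_u$-coefficient defines a degree $G\to\Q$ which is positive on every $E_t^*$. The relation given by $E_t$ expresses the generator of the neighbour of $t$ in the direction of $u$ through $E_t^*$ and the generators of the other neighbours. Therefore the monoid $\Sigma$ generated by the $E_e^*$, where $e\in\cT_w$ is an end of $\cT$, generates $G$ as a group. Fix such an $e$. The group $G/\Z E_e^*$ is finite, so each of its classes has a representative in $\Sigma$. Every element of $G$ whose degree exceeds the degrees of these representatives lies in $\Sigma$.
\end{proof}

The bound in the proof is computable from the graph. Thus tameness amounts to finitely many monomial conditions.

\subsection{Examples of tame graphs}\label{ss:tameex}

\begin{example}
A graph is \emph{almost rational} if it becomes rational after decreasing the self-intersection of one vertex $v_0$. Star-shaped and elliptic graphs are of this type \cite{NOS}. Every almost rational graph is tame. Indeed, its subdivisions are almost rational too. A vertex $v$ of valency two has a branch $B$ not containing $v_0$, and $B$ is a branch of $v$ in a rational graph. Blowing up a general point of $E_v$ makes it a branch of a node in a rational graph, so it is monomial.
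\end{example}

For explicit computations we use the following function. Let $n$ be a node with $E_n^2=-b$, all of whose branches but one are strings (legs), with Seifert invariants $(\alpha_j,\omega_j)$. Set
\begin{equation}\label{eq:N}
N(\ell)=b\ell-\sum_j\lceil \omega_j\ell/\alpha_j\rceil\qquad(\ell\in\Z).
\end{equation}
Prescribe integer coefficients $\ell$ at $n$ and $y_j$ at the root of the $j$-th leg. There is a unique extension to this leg which is orthogonal to all its curves except possibly the end. It is integral, and its intersection number with the end is $\omega_j\ell-\alpha_jy_j$. Taking $\ell=0$ and $y_j=1$ shows that strings are monomial branches. If the remaining neighbour of $n$ has coefficient $k$, then the conditions of Definition \ref{def:mon} can be met at $n$ and on its legs exactly when $N(\ell)\geq k$.

\begin{example}
Consider the following unimodular graph.
\begin{center}
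\begin{tikzpicture}[scale=.85]
\draw (0,0)--(7.5,0) (1.5,0)--(1.5,-1) (6,0)--(6,-1);
\foreach \x/\w in {0/-2,1.5/-1,3/-4,4.5/-8,6/-1,7.5/-2}
 {\fill (\x,0) circle (.08); \node at (\x,.4) {\small $\w$};}
\fill (1.5,-1) circle (.08); \fill (6,-1) circle (.08);
\node at (.95,-1) {\small $-5$}; \node at (6.55,-1) {\small $-3$};
\node at (1.85,-.35) {\small $n_1$}; \node at (3,-.35) {\small $v_1$};
\node at (4.5,-.35) {\small $v_2$}; \node at (5.65,-.35) {\small $n_2$};
\end{tikzpicture}
\end{center}
Here $N_1(\ell)=\ell-\lceil\ell/2\rceil-\lceil\ell/5\rceil$ and $N_2(\ell)=\ell-\lceil\ell/2\rceil-\lceil\ell/3\rceil$. The right branches of $n_1$ and $v_1$ are monomial: the coefficients of $Y$ up to $n_2$ are $1,4,31$ and $1,8$, and $N_2(31)=4$, $N_2(8)=1$. The left branches of $n_2$ and $v_2$ are monomial, since $N_1(31)=8$ and $N_1(4)=1$. By Lemma \ref{lem:finite} and additivity, the edges $n_1v_1$ and $v_2n_2$ carry no wild vertex. The vertex $(a,b)$ of the edge $v_1v_2$ has a monomial right branch, because $N_2(8a+b)=a+N_2(2a+b)\geq a$. So the graph is tame and satisfies the monomial conditions. No subdivision of it is almost rational, since each contains two disjoint non-rational subgraphs.
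\end{example}

\subsection{Sections of natural line bundles}
Tameness enters the proof of dominance through the next statement.

\begin{proposition}\label{prop:key}
Let $\tX$ be a splice quotient, $J$ a nonempty tame subgraph, and $x\in\cS'$ with $|x|^*\subset J$. Then $\cO_{\tX}(-x)$ has a global section which is nonzero at some double point lying on $E_J$.
\end{proposition}

Let $P(x)$ be the set of vertices of valency two in $|x|^*$. For each $v\in P(x)$ choose a monomial branch $B_v$. The points of $P(x)$ cut the tree into closed subtrees, which we call the \emph{cells} of $x$. Each $v\in P(x)$ is a boundary point of two cells, and we say that it \emph{points into} the one on the side of $B_v$. A cell is a \emph{sink} if all its boundary points point into it, and a \emph{source} if none does. The cells are the vertices of an oriented tree with edge set $P(x)$, so sinks and sources exist.

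\begin{lemma}\label{lem:cells}
On a suitable subdivision there is a cycle $Y\in L_{\geq0}$ such that $x+Y$ is extended monomial and $Y$ vanishes on some source of $x$.
\end{lemma}

\begin{proof}
We use induction on $|P(x)|$. If $P(x)=\emptyset$, take $Y=0$. Otherwise it suffices to find a subdivision and $Y\in L_{\geq0}$ such that $x'=x+Y$ has these properties:
\begin{enumerate}
\item[(i)] $x'\in\cS'$, $P(x')\subset J$ and $|P(x')|<|P(x)|$;
\item[(ii)] every source of $x'$ contains a source of $x$ on which $Y$ vanishes.
\end{enumerate}
Here the points of $P(x)\cap P(x')$ keep their chosen branches. (The induction uses only $P(x)\subset J$, and not $|x|^*\subset J$.)

Let $W$ be a sink with boundary points $v_1,\dots,v_k$. Let $Y_i$ be $a_{v_i}(x)$ times a cycle given by Definition \ref{def:mon} for $B_{v_i}$. Then $x+Y_i\in\cS'$, $P(x+Y_i)=P(x)\setminus\{v_i\}$, and
\begin{equation}\label{eq:pos}
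Y_i(v_i)=0<Y_j(v_i)\qquad (j\neq i).
\end{equation}
After a subdivision, no difference $Y_i-Y_j$ is positive at one endpoint of an edge and negative at the other. Indeed, blowing up an edge with values $\alpha>0>-\beta$ inserts the value $\alpha-\beta$, and the Euclidean algorithm terminates. We will glue the cycles $Y_i$ at $k-1$ places.

\smallskip
\emph{Construction of $Y$.} Root the tree at $v_1$, and let $W_0\subset W\cap J$ be the subtree spanned by the $v_i$. Define $c:W_0\setminus\{v_1\}\to\{2,\dots,k\}$, going towards the root, as follows. Put $c(v_j)=j$. For any other vertex $w$, let $c(w)$ be an index $j$ which minimizes $Y_j(w)$ among the values of $c$ at the children of $w$ in $W_0$. Then $c^{-1}(j)$ is a path which descends to $v_j$.

Next define a label $\lambda(w)$ for all vertices, going away from the root. Put $\lambda(v_1)=1$. Let $w$ be a child of $u$. If $w\in W_0$ and $Y_{c(w)}(w)<Y_{\lambda(u)}(w)$, put $\lambda(w)=c(w)$ and call $uw$ a \emph{switch at $u$}. Otherwise put $\lambda(w)=\lambda(u)$.

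By (\ref{eq:pos}) we have $\lambda(v_j)=j$. Once the label $j\geq2$ appears on the path $c^{-1}(j)$, it persists down to $v_j$. So it is created by exactly one switch. Hence there are $k-1$ switches, and the sets $\lambda^{-1}(i)$ are connected. For every switch $uw$ we claim that
\begin{equation}\label{eq:switch}
Y_{\lambda(u)}(u)=Y_{\lambda(w)}(u).
\end{equation}
The inequality $\leq$ is clear if $u=v_1$. Otherwise it follows from $Y_{\lambda(u)}(u)\leq Y_{c(u)}(u)\leq Y_{c(w)}(u)$. The opposite strict inequality holds at $w$, so (\ref{eq:switch}) follows from the choice of the subdivision. By (\ref{eq:pos}) and (\ref{eq:switch}) there is no switch at any $v_i$.

Define $Y(w)=Y_{\lambda(w)}(w)$. All vertices outside $B_{v_i}$ have label $i$. Therefore $Y$ vanishes on every cell of $x$ other than $W$.

\smallskip
\emph{Proof of (i).} Let $u$ have label $i$. Then $Y$ agrees with $Y_i$ at $u$ and, by (\ref{eq:switch}), at the parent of $u$. At a child $w$ we have $Y(w)\leq Y_i(w)$, with strict inequality exactly when $uw$ is a switch. Thus $a_u(x')\geq a_u(x+Y_i)\geq0$, and the first inequality is strict exactly when there is a switch at $u$. Consequently $x'\in\cS'$ and
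$$P(x')=\big(P(x)\setminus\{v_1,\dots,v_k\}\big)\cup Q,$$
where $Q\subset W_0$ is the set of vertices of valency two at which there is a switch. Since $|Q|\leq k-1$, this proves (i).

\smallskip
\emph{Proof of (ii).} Let $R'$ be a source of $x'$. If $R'$ has no edge in $W$, then it contains no $v_i$, because $v_i\notin P(x')$. So it is a source of $x$ different from $W$.

Suppose that $R'$ has an edge in $W$. Give each edge the label of its endpoint farther from the root. The edges of $W$ with label $i$ form a subtree $W_i$ containing $v_i$. The two edges at a point of $Q$ have different labels, so $W_i$ lies in a single cell of $x'$. Hence $R'$ contains some $v_i$, and with it the cell $R\neq W$ of $x$ adjacent to $v_i$. The point $v_i$ points into $W$. The other boundary points of $R$ are boundary points of $R'$, so they do not point into $R$. Thus $R$ is a source of $x$.
\end{proof}

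\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $Y$ be as in Lemma \ref{lem:cells}, vanishing on the source $R$. The product of $z^{x+Y}$ with the canonical section of $\cO(Y)$ is a section of $\cO(-x)$ on the subdivision, nonzero at all double points given by edges of $R$. It is the pullback of a section on $\tX$, which is then nonzero at the double points given by the original edges of $R$. One of these edges has an endpoint in $J$, since either $R=\cT$ or $R$ has a boundary point in $P(x)$.
\end{proof}

\section{Extension of sections from a branch}\label{s:ext}

\subsection{} Let $\tX$ be a splice quotient; no tameness is assumed in this section. Fix a vertex $v$, a branch $B$ of $v$ with root $u$, and the point $p=E_u\cap E_v$. For $l'\in L'$ and an integral cycle $Z\geq E_v$, consider the sections $s$ of $\cO_Z(-l')$ defined on $\tX_B$ with $s|_{E_v}\neq0$. Let $\Delta(Z,l',B)\subset\Z_{\geq0}$ be the set of vanishing orders at $p$ of the germs $s|_{E_v}$. By Theorem \ref{th:known}(1) it depends on $l'$ only through $l'[B]$.

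The next lemma is related to Braun's lifting lemma for sections on $\tX$ (\cite{Br}, \cite[\S4.3]{NCL}), and its recursion along the branch parallels the one used for counting functions in \cite[\S8]{LN}. We need it for sections on $Z$, which in general do not lift to $\tX_B$.

\begin{lemma}\label{lem:ext}
If $m\in\Delta(Z,l',B)$, then $\cO_Z(-l'[B]-mE_v^*)$ has a global section whose restriction to $E_v$ has divisor $mp$.
\end{lemma}

\begin{proof}
We use induction on $|B|$; the argument includes the case $|B|=1$. We may assume $l'=l'[B]+mE_v^*$. For a section $s$ on $\tX_B$ realizing $m$, let $j\leq Z(u)$ be the largest integer such that $s$ vanishes on $jE_u$. Clearly $j\leq m$. Choose $s$ so that $j$ is maximal.

\smallskip
\emph{Case $j=Z(u)$.} By Theorem \ref{th:known}(1), $\cO_{\tX}(-l')\cong\cO_{\tX}(mE_u)$ on $\tX_{\cV\setminus B}$. Restrict the canonical section of this bundle to $Z$. Since $m\geq Z(u)$, the restriction is zero at the points of $E_u\setminus\{p\}$ where it is defined. Its extension by zero over $E_B\setminus\{p\}$ is the required section.

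\smallskip
\emph{Case $j<Z(u)$.} Put $Z'=Z-jE_u$, $l''=(l'+jE_u)[B]$ and $d=a_u(l'')$. We view $s$ as a section of $\cO_{Z'}(-l'')$ on $\tX_B$; then $f=s|_{E_u}\neq0$. Let $V$ be the space of restrictions to $E_u$ of all sections of $\cO_{Z'}(-l'')$ on $\tX_B$. Let $B_1,\dots,B_k$ be the branches of $u$ contained in $B$, and $\Delta_r=\Delta(Z',l'',B_r)$. A nonzero element of $V$ has $d$ zeros, and its order at $E_u\cap E_{B_r}$ lies in $\Delta_r$.

We construct a set $I\subset\Z_{\geq0}$ with $|I|\geq\dim V$, and global sections
$$g_i\in H^0(\cO_{Z'}(-l''+iE_u^*)),\qquad g_i(p)\neq0\qquad(i\in I).$$
If $k=1$, let $I=\{d-n: n\in\Delta_1,\ n\leq d\}$, and let $g_{d-n}$ be the section which the induction hypothesis gives for $n\in\Delta_1$. If $k\neq1$, then $u$ is an end or a node, so the section $z_u$ is available. Let $m_r=\min\Delta_r$, let $\tau_r$ be the section which the induction hypothesis gives for $m_r$, and let $d'=d-\sum_rm_r$. Take $I=\{0,\dots,d'\}$ and $g_i=z_u^{d'-i}\prod_r\tau_r$.

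On $\tX_B$ we have $\cO_{\tX}(-E_u^*)\cong\cO_{\tX}(E_v)$; let $y$ be the canonical section. Then $y^ig_i$ is a section of $\cO_{Z'}(-l'')$ on $\tX_B$, and its restriction to $E_u$ has order $i$ at $p$. These restrictions are independent, so they form a basis of $V$. Write $f=\sum_{i\in I}c_i\,y^ig_i|_{E_u}$.

If $f(p)=0$, only indices $i>0$ occur. Then $s-\sum c_iy^ig_i$ has the same restriction to $E_v$ as $s$, and it vanishes on $E_u$. This contradicts the maximality of $j$. Hence $f(p)\neq0$, which gives $0\in I$ and $j=m$. Then $l''=l'+mE_u$, and the image of $g_0$ under $\cO_{Z'}(-l'-mE_u)\subset\cO_Z(-l')$ is the required section.
\end{proof}

\section{Dominance property of natural line bundles in the tame case}\label{s:dom}

\subsection{} The following theorem gives the implications (b)$\Rightarrow$(a) of the introduction.

\begin{theorem}\label{th:dom}
Let $\tX$ be a splice quotient, $J$ a tame subgraph and $l'\in L'$. Assume that either
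\begin{enumerate}
\item[(1)] $\cL\in\pic^{-l'}(\tX)$ is isomorphic to $\cO_{\tX}(-l')$ on $\tX_{\cV\setminus J}$, or
\item[(2)] $J=\cT$ and $\cL\in\pic^{-l'}(\tX')$, where $\tX'$ is any resolution with graph $\cT$.
\end{enumerate}
Then $h^i(Z,\cL)\leq h^i(\cO_Z(-l'))$ for $i=0,1$ and all $Z\in L_{\geq0}$, where the right hand side is computed on $\tX$. In particular $h^1(\cL)\leq h^1_{virt}(l')$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:dom}}
It is enough to treat $h^0$. Write $\cN=\cO_{\tX}(-l')$. The hypotheses are preserved by two operations, performed in case (2) on both resolutions:
\begin{itemize}
\item blowing up a double point, which changes neither $h^0(Z,\cL)$ nor $h^0(Z,\cN)$, by (\ref{eq:pull});
\item \emph{removing} a curve $E_w\leq Z$, that is, passing to $(Z-E_w,\cL(-E_w),\cN(-E_w))$. By (\ref{eq:seq}) each $h^0$ drops by the rank of the restriction to $E_w$.
\end{itemize}
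Suppose that the inequality fails. Among all counterexamples, on all subdivisions, consider those with the smallest $h^0(Z,\cL)$. Removing a fixed component of $\cL|_Z$ from one of them gives another. So we may assume that $\cL|_Z$ has no fixed components. Then $a_w(l')\geq0$ for $w\in|Z|$, and the integer $-(l',Z)$ is nonnegative. We choose the counterexample so that this integer is also minimal.

\smallskip
\emph{Step 1: $|Z|$ is connected.} Otherwise one of its connected components is a counterexample. It has smaller $h^0$, since $\cL$ has nonzero sections on the other components.

\smallskip
\emph{Step 2: no double point on $Z$ is a base point of $\cL|_Z$.} Suppose that $p$ is one, and blow it up. The new curve $E_p$ is a fixed component. Remove it $\mu\geq1$ times, until it is no longer fixed or no longer occurs in the cycle. The space of sections of $\cL$ is unchanged, so we get a counterexample with the same $h^0$ and no fixed components. But
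$$-(\sigma^*l'+\mu E_p,\ \sigma^*Z-\mu E_p)=-(l',Z)-\mu^2,$$
contrary to our choice.

\smallskip
\emph{Step 3: $\cN|_Z$ has a section which is nonzero at some double point on $Z$.} Let $K=J\cap|Z|$. If $K$ were empty, we would have $\cL|_Z\cong\cN|_Z$. So $K$ is a nonempty tame subtree, and $l'[K]\in\cS'$. By Proposition \ref{prop:key}, $\cO_{\tX}(-l'[K])$ has a section $\tau$ which is nonzero at a double point $p\in E_K$.

Let $B$ be a component of $\cT\setminus K$. It is a branch of some $v\in K$; let $u$ be its root. We claim that $0\in\Delta(Z,l',B)$. If $Z(u)=0$, then $B\cap|Z|=\emptyset$ by Step 1, and the claim is clear. If $Z(u)>0$, then $u\notin J$, and so $B\cap J=\emptyset$. We are then in case (1), and $\cL\cong\cN$ on $\tX_B$. The claim follows from Step 2 applied to $E_u\cap E_v$.

By Lemma \ref{lem:ext}, $\cO_Z(-l'[B])$ has a section $\tau_B$ with no zero on $E_v$. This bundle has degree zero on each component of the connected curve $E_K$, so $\tau_B$ has no zero on $E_K$. The product $\tau\prod_B\tau_B$ is a section of $\cN|_Z$ which is nonzero at $p$.

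\smallskip
\emph{Step 4.} Blow up this point $p$. Both bundles have degree zero on $E_p$, and by Steps 2 and 3 both restriction maps to $E_p$ have rank one. Removing $E_p$ therefore lowers both $h^0$ by one. This gives a counterexample with smaller $h^0(Z,\cL)$, a contradiction.

The last assertion follows by taking $Z\gg0$. \qed

\section{Necessity of the end curve condition and of tameness}\label{s:nec}

\subsection{The end curve condition}

\begin{proposition}\label{prop:ecc}
Let $\tX$ have arbitrary analytic type, and let $e$ be an end. Assume that $h^1(\cO_Z(D))\leq h^1(\cO_Z(-E_e^*))$ for all effective cycles $Z$ and all cuts $D$ of $E_e$. Then $\cO_{\tX}(-E_e^*)\cong\cO_{\tX}(D)$ for some cut $D$ of $E_e$.
\end{proposition}

\begin{proof}
Put $\cN=\cO_{\tX}(-E_e^*)$. We show by induction on $Z$ that $\cN|_Z\cong\cO_Z(D)$ for some cut $D$ of $E_e$; the case $Z\gg0$ is the statement. If $|Z|\subset\{e\}$, then $H^1(\cO_Z)=0$ and any $D$ works. If $|Z|$ is disconnected, we apply the induction hypothesis to its components.

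Otherwise choose $w\in|Z|\setminus\{e\}$ and a cut $D$ with $\cN\cong\cO(D)$ on $Z-E_w$. The hypothesis and (\ref{eq:seq}) give
$$h^0(Z,\cN)\geq h^0(\cO_Z(D))=h^0(\cO_{Z-E_w}(D-E_w))+1=h^0(Z-E_w,\cN(-E_w))+1.$$
So $\cN|_Z$ has a section $s$ which is nonzero on $E_w$. The graph $|Z|\setminus\{e\}$ is connected and $\cN$ has degree zero on its curves, hence $s$ has no zero on them. If $e\notin|Z|$, then $\cN|_Z$ is trivial. If $e\in|Z|$, then $s|_{E_e}$ has a simple zero at a smooth point of $E$, and a local lift of $s$ defines the required cut.
\end{proof}

\subsection{Wild vertices}
Every wild vertex leads to a failure of dominance on a suitable cycle, of the same kind as in the counterexample of \cite[\S5.3]{LN}.

\begin{proposition}\label{prop:wild}
Let $v$ be a wild vertex of a splice quotient $\tX$. Then there is a cycle $Z$ with $Z(v)=1$ such that $E_v$ is a fixed component of $\cO_Z(-E_v^*)$, and $h^1(\cO_Z(D))>h^1(\cO_Z(-E_v^*))$ for every cut $D$ of $E_v$.
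\end{proposition}

\begin{proof}
Let $B_1,B_2$ be the branches of $v$, with roots $u_r$ and double points $p_r=E_{u_r}\cap E_v$. Let $Z=E_v+Z_1+Z_2$, where $Z_r$ is an integral cycle deep in the Lipman cone of $B_r$. By the Grauert--Riemenschneider vanishing theorem we may assume that $H^1(\tX_{B_r},\cO(-Z))=0$.

Suppose that a section $s$ of $\cO_Z(-E_v^*)$ is nonzero on $E_v$. The degree on $E_v$ is one, so we may assume $s(p_2)\neq0$. On $\tX_{B_1\cup\{v\}}$ we have $\cO_{\tX}(-E_v^*)\cong\cO_{\tX}(E_{u_2})$; let $y$ be the canonical section. Choose $c\in\C$ such that $s-cy$ vanishes at $p_1$. It does not vanish at $p_2$, so its restriction to $E_v$ has a simple zero at $p_1$. The bundle is trivial on $\tX_{B_1}$. Hence $s-cy$ lifts to a holomorphic function $g$ on $\tX_{B_1}$ such that $g|_{E_v}$ has a simple zero at $p_1$.

Since $v$ is wild, $B_1$ has more than one vertex. By Theorem \ref{th:known} applied to $\tX_{B_1}$, the function $g$ is a linear combination of monomial functions modulo $H^0(\cO(-2E_{u_1}))$. The constant monomial does not occur, as $g(p_1)=0$. So some monomial function has order exactly one at $p_1$ along $E_v$. Its divisor does not contain $E_v$, hence it consists of a cycle $Y$ on $B_1$ and of end curves $H_e$ of $\tX$. Moreover $Y(u_1)=1$. Thus $B_1$ is monomial, a contradiction.

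We have shown that $E_v$ is fixed for $\cO_Z(-E_v^*)$. It is not fixed for $\cO_Z(D)$, and both bundles are trivial on $Z-E_v$. The inequality follows from (\ref{eq:seq}) and Riemann--Roch.
\end{proof}

A monomial branch of $v$ gives a section which is nonzero on $E_v$. So, on a splice quotient, a vertex $v$ of valency two is wild if and only if $E_v$ is a fixed component of $\cO_{\tX}(-E_v^*)$.

\subsection{Proof of Theorems (A) and (B)}
In both theorems, (b) implies (a) by Theorem \ref{th:dom} applied to each subdivision. Assume (a) of Theorem (A). Then $\tX$ is a splice quotient by Proposition \ref{prop:ecc}, and $\cT$ is tame by Proposition \ref{prop:wild}. The remaining assertions of Theorem (A) are case (2) of Theorem \ref{th:dom}, together with $h^1(\cO_{\tX}(-l'))=h^1_{virt}(l')$.

In Theorem (B), suppose that $J$ contains a wild vertex $v$ on some subdivision. The two bundles of Proposition \ref{prop:wild} are trivial on $\tX_{\cV\setminus J}$, so (a) fails.

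Now let $J$ be tame and $l'\in\cS'$ with $|l'|^*\subset J$. A line bundle $\cL\in\pic^{-l'}(\tX)$ without fixed components has a section which vanishes identically on no $E_w$. For $w\notin J$ the degree on $E_w$ is zero, so this section trivializes $\cL$ on $\tX_{\cV\setminus J}$. The natural bundle is also trivial there, by Theorem \ref{th:known}(1). Hence Theorem \ref{th:dom} gives $M_f(l')\leq h^1_{virt}(l')$. If the natural bundle has no fixed components, it realizes equality. Finally, if $\cO_{\tX}(-E_v^*)$ has no fixed components, then neither do its powers, and $J=\{v\}$ is tame by Proposition \ref{prop:wild}. \qed

\section{Two examples with a wild vertex}\label{s:ex}

\subsection{} We use the following consequence of Laufer duality, from \cite{NN} (see also \cite[\S3]{LN}). Let $D$ be a union of disjoint cuts. Near a component of $D$ choose coordinates with $E=\{x=0\}$ and $D=\{y=0\}$. The pole order of a form $f\,dx\wedge dy$ \emph{on $D$} means the pole order of $f(x,0)$. Then
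\begin{equation}\label{eq:forms}
h^1(\cO_{\tX}(D))=\dim\big\{[\omega]\in H^0(\tX\setminus E,\Omega^2_{\tX})/H^0(\tX,\Omega^2_{\tX})\ :\ \omega\text{ has no pole on }D\big\}.
\end{equation}

\subsection{Proof of Theorem (C)(a)}
Consider the following graph, in which the unmarked vertices have self-intersection $-2$.
\begin{center}
\begin{tikzpicture}[scale=.75]
\draw (-1.8,0)--(1.8,0);
\fill (0,0) circle (.09); \node at (0,.45) {\small $-5$}; \node at (0,-.4) {\small $v$};
\foreach \s in {-1,1}{
 \fill (\s*1.8,0) circle (.09); \node at (\s*1.25,.45) {\small $-4$};
 \draw (\s*1.8,-1.2)--(\s*1.8,1.2);
 \fill (\s*1.8,1.2) circle (.09); \fill (\s*1.8,-1.2) circle (.09);
 \foreach \y in {-.8,0,.8}{
  \draw (\s*1.8,0)--(\s*3,\y)--(\s*5,\y);
  \foreach \x in {3,4,5}{\fill (\s*\x,\y) circle (.09);}}}
\node at (-1.35,-.4) {\small $n_1$}; \node at (1.35,-.4) {\small $n_2$};
\end{tikzpicture}
\end{center}
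It is negative definite, since $4-2\cdot\frac12-3\cdot\frac34=\frac34$ and $5>2\cdot\frac43$. At both nodes the function (\ref{eq:N}) is $N(\ell)=4\ell-2\lceil\ell/2\rceil-3\lceil3\ell/4\rceil$. Thus
$$N(0)=0,\quad N(1)=-1,\quad N(2)=0,\quad N(3)=-1,\quad N(\ell+4)=N(\ell)+3.$$
The monomial conditions hold since $N(5)\geq1$, and $v$ is wild since $N(1)<0$. Let $\tX$ be a splice quotient with this graph, and let $C_i$ be the cut defined by $z_{n_i}$. For $l'=E_{n_1}^*+E_{n_2}^*$ we have $\cO_{\tX}(-l')=\cO_{\tX}(C_1+C_2)$.

Let $x$ be an extended monomial cycle such that $\Lambda=Z_K-E-x$ is integral. Then $z^x$ is a $2$-form with pole order $\Lambda(w)+1$ along $E_w$. We call $(\ell_1,k,\ell_2)=(\Lambda(n_1),\Lambda(v),\Lambda(n_2))$ its \emph{type}. We have $(\Lambda,E_w)=2-\delta_w+a_w(x)$ for all $w$. At $v$ this gives $\ell_1+\ell_2=5k$. On a leg of $n_i$ it gives $y_j\leq\lceil\omega_j\ell_i/\alpha_j\rceil-1$, in the notation of section \ref{ss:tameex}. At $n_i$ it then gives $a_{n_i}(x)\leq k-1-N(\ell_i)$, with equality when all $y_j$ are maximal. So the types which occur are exactly the solutions of
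$$\ell_1+\ell_2=5k,\qquad N(\ell_1)<k,\qquad N(\ell_2)<k.$$
For each type let $\eta_{\ell_1,k,\ell_2}$ be the form with all $y_j$ maximal. It vanishes along $C_i$ to order $k-1-N(\ell_i)$.

If $k<0$, then both $\ell_i$ are negative. So are the coefficients of $\Lambda$ on the legs, and the form is holomorphic. From $N(\ell)\geq(3\ell-13)/4$ we get $k\leq2$. For $k\leq2$ we need $\ell_i\leq3$, which excludes $k=2$. The remaining types are
$$(3,0,-3),\ (2,1,3),\ (1,0,-1)\qquad\text{and}\qquad(-3,0,3),\ (3,1,2),\ (-1,0,1).$$
Two forms of the same type have proportional leading terms along $E_v$. By Theorem \ref{th:known}(2) and induction on the pole order along $E_v$, the six forms $\eta$ of these types span $H^0(\tX\setminus E,\Omega^2_{\tX})/H^0(\tX,\Omega^2_{\tX})$.

On $C_1$ the first three forms have pole orders $4,3,2$. The last three have no pole on $C_1$; for $\eta_{3,1,2}$ this is because it vanishes along $C_1$. The situation on $C_2$ is symmetric. Hence every nontrivial combination has a pole on $C_1+C_2$, and (\ref{eq:forms}) gives $h^1(\cO_{\tX}(-l'))=0$.

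On the other hand, let $\eta=\eta_{3,1,2}+\eta_{2,1,3}+c_1\eta_{3,0,-3}+c_2\eta_{-3,0,3}$ with $c_1,c_2$ general. Its leading term along $E_{n_1}$ is that of $\eta_{3,1,2}+c_1\eta_{3,0,-3}$. Near $E_{n_1}$ the function $\eta_{3,1,2}/\eta_{3,0,-3}$ has divisor $C_1-E_v$, so it restricts to a coordinate on $E_{n_1}$. Therefore $\eta$ vanishes along a cut $D_1$ of $E_{n_1}$, and likewise along a cut $D_2$ of $E_{n_2}$. Since $\eta$ is not holomorphic, (\ref{eq:forms}) gives $h^1(\cO_{\tX}(D_1+D_2))\geq1$. \qed

\subsection{Proof of Theorem (C)(b)}
For $\epsilon\in\{0,1\}$ let $X_\epsilon\subset(\C^4,0)$ be given by
$$z_1^5-z_2^4+\epsilon z_1^3z_2^2=z_3^9z_4,\qquad z_3^5-z_4^4=z_1^9z_2.$$
These are splice diagram equations \cite{NW} for the following unimodular graph.
\begin{center}
\begin{tikzpicture}[scale=.85]
\draw (0,0)--(12,0) (3.6,0)--(3.6,-1) (8.4,0)--(8.4,-1);
\foreach \x/\w in {0/-2,1.2/-2,2.4/-2,3.6/-1,4.8/-21,6/-3,7.2/-21,8.4/-1,9.6/-2,10.8/-2,12/-2}
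 {\fill (\x,0) circle (.08); \node at (\x,.4) {\small $\w$};}
\fill (3.6,-1) circle (.08); \fill (8.4,-1) circle (.08);
\node at (3.05,-1) {\small $-5$}; \node at (8.95,-1) {\small $-5$};
\node at (4,-1) {\small $e_1$}; \node at (8,-1) {\small $e_3$};
\node at (0,-.4) {\small $e_2$}; \node at (12,-.4) {\small $e_4$}; \node at (6,-.4) {\small $v$};
\end{tikzpicture}
\end{center}
Indeed, the splice diagram has weights $4,5,41$ at both nodes. At the left node the variables have weights $164,205,80,100$. So $z_1^5$, $z_2^4$ and $z_3^9z_4$ have weight $820$, while $z_1^3z_2^2$ has higher weight. Thus $X_0$ and $X_1$ are splice quotients with this graph, $z_i$ is an end curve function for $e_i$, and both have the same geometric genus $p_g$.

The cycle $E_v^*$ has coefficient $20$ at the nodes and $4,5,4,5$ at $e_1,\dots,e_4$. Hence $Z_K(v)=1+2(20-4-5)=23$, and on any cut $D$ of $E_v$ the functions $z_i$ have orders $4,5,4,5$. Let $A_D\subset\C\{t\}$ be the image of $\cO_{X_\epsilon,0}$ under restriction to $D$, and let $\Gamma_D\supset\langle4,5\rangle$ be its semigroup of values. The singularity is Gorenstein, so every $2$-form on $\tX\setminus E$ is a holomorphic multiple of one form with divisor $-Z_K$. By (\ref{eq:forms}),
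$$h^1(\cO_{\tX}(D))=p_g-\#\{s\in\Gamma_D: s\leq22\}.$$
The gaps of $\langle4,5\rangle$ are $1,2,3,6,7,11$. So $h^1(\cO_{\tX}(D))\leq p_g-17$, with equality exactly when $\Gamma_D=\langle4,5\rangle$. Every line bundle in $\pic^{-E_v^*}(\tX)$ without fixed components has the form $\cO_{\tX}(D)$ for such a cut.

The surface $X_0$ contains the plane branch $z_3=z_1$, $z_4=z_2$, $z_1^5-z_2^4=z_1^9z_2$, whose semigroup is $\langle4,5\rangle$. The function $z_1z_3$ has order $8$ on it. The exceptional part $E_{e_1}^*+E_{e_3}^*$ of the divisor of this function has coefficient $8$ at $v$, and its other coefficients are $12,244,49,183,122,61$. Hence the strict transform of the branch is a cut of $E_v$, and $M_f(E_v^*)=p_g-17$ for $X_0$.

Suppose that a cut $D$ on the resolution of $X_1$ has $\Gamma_D=\langle4,5\rangle$. Choose the parameter $t$ so that $z_3=t^4$ on $D$. The second equation gives $z_4=\zeta t^5+O(t^{26})$ with $\zeta^4=1$. Since $A_D\supset t^{12}\C\{t\}$, we get $A_D=\C\{t^4,t^5\}$. Therefore
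$$z_1=at^4\big(1+ct+O(t^4)\big),\qquad z_2=bt^5\big(1+O(t^3)\big),\qquad ab\neq0.$$
After division by $t^{20}$ the first equation becomes
$$a^5(1+ct)^5-b^4+a^3b^2t^2=O(t^3).$$
The coefficient of $t$ gives $c=0$, and then the coefficient of $t^2$ gives $a^3b^2=0$, a contradiction. Hence $M_f(E_v^*)\leq p_g-18$ for $X_1$. \qed

\end{document}
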